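\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\normalfont, label=(\roman*)}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ff}{\mathcal{F}_{\mathrm{full}}}
\newcommand{\Fp}{\mathcal{F}_{\mathrm{pert}}}
\newcommand{\Fd}{\mathcal{F}_{\mathrm{DT}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

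\title[Summing the nonperturbative refined topological string]{Convergence and Borel summation of the nonperturbative refined topological string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Hattab and Palti, Chuang proposed a contour integral formula for the nonperturbative refined topological string free energy, and computed its Stokes jumps one curve class at a time. We carry out the sum over curve classes. For every local del Pezzo surface at large radius and every refinement parameter $\bb>0$, we prove that the formula converges on an explicit interval of real couplings and equals a sum of three Borel sums, taken in three different directions. One of them depends only on the refined Donaldson-Thomas invariants and carries the quantum dilogarithm Stokes jumps. The formula agrees with the truncated Borel-Laplace integral of the genus expansion up to an error whose exponent is quadratic in the K\"ahler class. It is nevertheless not a Borel sum: for a generic K\"ahler class it is smooth and nowhere analytic in the coupling. Under growth and sign conditions on the BPS spectrum, we show that it is the Borel sum exactly when the spins grow at most linearly with the degree.
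\end{abstract}

\maketitle

\section{Introduction}

The refined topological string on a Calabi-Yau threefold $X$ is defined by a genus expansion
\begin{equation}\label{eq:pert}
\Fp=\sum_{g\ge 0}\mathcal F_g(\bt,\bb)\,\lambda^{2g-2},
\end{equation}
where $\lambda$ is the coupling, $\bt=\bv+i\bB$ is the complexified K\"ahler class and $\bb$ is the refinement parameter. The series diverges in general, and one would like to know which function it represents.

Resurgence approaches this question through the Borel transform. Alexandrov, Mari\~no and Pioline \cite{AMP24} argued that near large radius it is singular at the D2-D0 actions $2\pi l\,\bb^{\pm1}(\beta\cdot\bt+2\pi i n)$. They also found that the Stokes automorphisms are products of quantum dilogarithms, with refined Donaldson-Thomas (DT) invariants as exponents. See \cite{GKKM24,DK26,Gu26} for the general conjecture that Stokes constants are DT invariants.

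A second approach is to integrate out M2-branes. Following Hattab and Palti \cite{HP24}, Chuang \cite{Chu25} proposed, for real and complex $\lambda$, the formula
\begin{equation}\label{eq:full}
\Ff=\sum_{\beta}\oint_{\cC}\frac{du}{u}\,\frac{e^{-z_\beta u}}{1-e^{-2\pi i u}}\,\cK_\beta(\lambda u),
\qquad z_\beta=\beta\cdot\bt-2\pi i\Big\lfloor\frac{\beta\cdot\bB}{2\pi}\Big\rfloor .
\end{equation}
Here $\cC$ surrounds the poles on the positive axis when $\lambda>0$, and
\begin{equation}\label{eq:kernel}
\cK_\beta(x)=\sum_{j_L,j_R}N^\beta_{j_L,j_R}\,
\frac{\chi_{j_L}(e^{i\bb_+x/2})\,\chi_{j_R}(e^{i\bb_-x/2})}{4\sin(\bb x/2)\sin(x/2\bb)},
\qquad \bb_\pm=\bb\pm\bb^{-1}.
\end{equation}
The $N^\beta_{j_L,j_R}$ are the refined BPS invariants, including the sign $(-1)^{2j_L+2j_R}$, and $\chi_j(y)=\sum_{m=-j}^{j}y^{2m}$. Chuang showed that the residues of each term reproduce the trans-series of \cite{AMP24}.

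For the resolved conifold only one class contributes, and the Borel sums are known exactly \cite{PS10,ASTT23}; see \cite{GHN23} for the refined case. For $\bb=1$ and general $X$, Alim \cite{Ali24} wrote the free energy as a sum of shifted conifold free energies and resummed each of them. The computations in \cite{Ali24,HP24,Chu25} are done class by class, and leave open whether the sum over $\beta$ converges and commutes with Borel summation. There are reasons for caution. Hattab and Palti state their formula for rigid smooth curves. Mari\~no \cite[Section 2.2]{Mar24} points out that the Gopakumar-Vafa series diverges for complex coupling. A different completion, coming from spectral theory, is known numerically to differ from the Borel sum \cite{CMS17}.

The goal of this paper is to settle both questions for geometries with infinitely many curves. The main tool is a splitting of the genus expansion,
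\begin{equation}\label{eq:split}
\Fp=\Fd+\mathcal F_++\mathcal F_-,\qquad \mathcal F_-(\lambda)=\mathcal F_+(-\lambda),
\end{equation}
in which $\Fd$ depends only on the refined DT invariants. We take $\bb$ real and positive. By the symmetry $\bb\to\bb^{-1}$ we may assume $\bb\ge1$. The Borel transform $\cB$ and the Borel sum $\cS_\theta$ in the direction $\theta$ are defined in Section \ref{sec:borel}.

\begin{thm}\label{thm:main}
Let $X$ be the canonical bundle of a del Pezzo surface $S$ with Euler number $e_S$, with its sheaf-theoretic refined BPS invariants. Let $\bv$ be a K\"ahler class such that $\sigma_0:=\pi\sqrt{e_S/(3\bv^2)}<1$, and put $\rho_0=(1-\sigma_0)^2\bv^2/(2\bb)$.
\begin{enumerate}
\item For $0<\lambda<2\pi/(\bb\sigma_0)$ the sum \eqref{eq:full} converges absolutely, is $C^\infty$ in $\lambda$, and
\begin{equation}\label{eq:three}
\Ff=\cS_0\Fd+\cS_{\pi/2}\mathcal F_++\cS_{-\pi/2}\mathcal F_- .
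\end{equation}
The last two terms are boundary values from the upper and lower half planes.
\item $\Fd$ is Borel summable in every direction, and its Stokes jumps are the quantum dilogarithms of \cite{AMP24}. The difference $\cB\Fp-\cB\Fd$ is holomorphic on $|\zeta|+|\Im\zeta|<2\rho_0$.
\item For every $0<L<2\rho_0$, as $\lambda\to0^+$,
\begin{equation}\label{eq:accuracy}
\Ff=\frac1{\lambda^{3}}\int_0^L e^{-\zeta/\lambda}\,\cB\Fp(\zeta)\,d\zeta+O\big(\lambda^{-2}e^{-L/\lambda}\big).
\end{equation}
\item For all $\bt$ outside a pluripolar set, $\Ff$ is nowhere real analytic in $\lambda$, so it does not agree with a Borel sum on any interval. For every non-real $\lambda$, the residue series of infinitely many terms of \eqref{eq:full} diverge.
\end{enumerate}
\end{thm}

The D2-D0 actions are linear in $\bv$, while $\rho_0$ is quadratic. Hence (ii) and (iii) establish the predictions of \cite{AMP24,Chu25}, after summation over all classes, for as many instanton sectors as one wishes once the volume is large. For local $\IP^2$ the hypothesis is $\Re t>\pi$, and $2\rho_0=(\Re t-\pi)^2/\bb$. No arithmetic condition is imposed on $\lambda$, $\bb$ or $\bB$. Part (iv) shows that the proposal cannot be extended to complex coupling as it stands, and that $\Fd$ is the part to which the Stokes analysis of \cite{Chu25} applies. For each fixed $\bB$, the exceptional set in (iv) has measure zero in $\bv$.

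Section 2 fixes conventions, states two conditions on the BPS spectrum and verifies them for local del Pezzo surfaces. Section 3 constructs the splitting and proves (i). Section 4 proves (ii)--(iv), and characterizes the spectra for which \eqref{eq:full} is the Borel sum. Section 5 lists what remains open.

\section{The refined topological string and its BPS spectrum}

\subsection{The perturbative free energy}
By a \emph{class} $\beta$ we mean a nonzero lattice point in a fixed closed convex cone in $H_2(X,\IR)\cong\IR^r$ that contains no line. We take $\bv$ in the interior of the dual cone, so $\beta\cdot\bv$ is comparable to a norm of $\beta$. For each $\beta$ only finitely many $N^\beta_{j_L,j_R}$ are nonzero. As in \cite{Chu25}, constant maps are omitted. Write
\[
\cK_\beta=\frac{P_\beta}{\Delta},\qquad \Delta(x)=4\sin\frac{\bb x}{2}\sin\frac{x}{2\bb},\qquad
P_\beta(x)=\sum_\mu p_\beta(\mu)e^{i\mu x},\qquad h=\frac{\bb_+}{2}.
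\]
The frequencies are $\mu=m_L\bb_++m_R\bb_-$, and $p_\beta(\mu)=p_\beta(-\mu)\in\IZ$. To a Laurent series $f(x)=\sum_{n\ge-2}f_nx^n$ we attach the formal series
\[
\widehat I[f](\lambda,z)=\sum_{n\ge-2}f_n\,\mathrm{Li}_{1-n}(e^{-z})\,\lambda^n .
\]
The refined Gopakumar-Vafa formula says that $\Fp=\sum_\beta\widehat I[\cK_\beta](\lambda,z_\beta)$.

For $\lambda>0$ and $\Re z>0$ we put
\[
I[f](\lambda,z)=\oint_\cC\frac{du}{u}\frac{e^{-zu}}{1-e^{-2\pi iu}}f(\lambda u).
\]
Here $\cC$ is the positively oriented boundary of the half strip $\{\Re u\ge\epsilon,\ |\Im u|\le1\}$, with $\epsilon>0$ so small that all positive poles are enclosed. Each integral $I[\cK_\beta]$ converges absolutely, and $\Ff=\sum_\beta I[\cK_\beta](\lambda,z_\beta)$.

The refined DT invariants are
\[
\Omega(\beta,y)=\sum_{j_L,j_R}N^\beta_{j_L,j_R}\chi_{j_L}(y)\chi_{j_R}(y)=\sum_j\Omega_{[j]}(\beta)\chi_j(y).
\]
We also set $z_{\beta,n}=z_\beta+2\pi in$ and $A_{\beta,n}=2\pi z_{\beta,n}$.

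\subsection{Interlude: Borel sums and quantum dilogarithms}\label{sec:borel}
For a formal series $f=\sum_{n\ge-2}f_n\lambda^n$ let
\[
\cB f(\zeta)=\sum_{n\ge-2}f_n\frac{\zeta^{n+2}}{(n+2)!},\qquad
\cS_\theta f(\lambda)=\frac1{\lambda^3}\int_0^{\infty e^{i\theta}}e^{-\zeta/\lambda}\,\cB f(\zeta)\,d\zeta .
\]
Thus $\cB\Fp=\sum_g\mathcal F_g\zeta^{2g}/(2g)!$. If the ray contains singular points, we use boundary values from the side $\arg\zeta<\theta$. The same convention applies in \eqref{eq:accuracy}.

For $\Re w>0$ the spin $j$ quantum dilogarithm is given by
\begin{equation}\label{eq:qdilog}
\log\Phi^{[j]}_\bb(-w)=-\oint_\cC\frac{dx}{x}\,e^{-wx}\,\frac{\chi_j(e^{i\bb_-x/2})}{\Delta(x)} .
\end{equation}
This is the integral in \cite[Appendix A]{AMP24} and \cite[Section 2.3]{Chu25}, after substituting $s=ix/2$ and folding the contour. Unlike its expansion in simple poles, it makes sense for all $\bb>0$.

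\subsection{Conditions on the spectrum}
Define the number of states and the top frequency by
\[
\nu_\beta=\sum_{j_L,j_R}(2j_L+1)(2j_R+1)|N^\beta_{j_L,j_R}|,\qquad
W_\beta=\max\{j_L\bb_++j_R\bb_-:N^\beta_{j_L,j_R}\ne0\},
\]
with $W_\beta=0$ if $\nu_\beta=0$. Put
\[
\sigma=\limsup_{\beta\to\infty}\frac{\log(1+\nu_\beta)}{\beta\cdot\bv},\qquad
\kappa=\limsup_{\beta\to\infty}\frac{W_\beta}{(\beta\cdot\bv)^2}.
\]
We use two conditions.
\begin{itemize}
\item[(G)] \emph{Growth}: $\sigma$ and $\kappa$ are finite.
\item[(S)] \emph{Sign}: there is a homomorphism $\eta$ from the lattice to $\{\pm1\}$ such that $\eta(\beta)N^\beta_{j_L,j_R}\le0$ for all $\beta,j_L,j_R$.
\end{itemize}
Condition (S) expresses the parity rule for spins used in \cite{HMMO14}. We assume (G) throughout Sections 3 and 4, and (S) only from Section \ref{sec:dich} on.

As a function of $\bv$, $\sigma$ is convex, hence continuous, and it is homogeneous of degree $-1$. We work in the open convex \emph{large radius region} $U=\{\bv:\sigma<1\}$ and set
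\[
\lambda_*=\frac{2\pi}{\bb\sigma},\qquad \rho=\frac{(1-\sigma)^2}{4\kappa},
\]
allowing the value $+\infty$. The number of classes of bounded volume grows polynomially, so
\begin{equation}\label{eq:summable}
\sum_\beta\nu_\beta(1+W_\beta)^m e^{-\sigma'\beta\cdot\bv}<\infty\qquad\text{for all }m\ge0,\ \sigma'>\sigma .
\end{equation}
In particular each $\mathcal F_g$ converges for $\bv\in U$.

\subsection{Local del Pezzo surfaces}
Let $S$ be a del Pezzo surface. Let $\cM_\beta$ be the moduli space of one-dimensional sheaves on $S$ with $c_1=\beta$ and $\chi=1$ that are stable for $-K_S$. If nonempty, it is smooth and projective of dimension $\beta^2+1$ and has a universal sheaf.

For the support map $\pi:\cM_\beta\to|\beta|$, the decomposition theorem gives $R\pi_*\mathbb Q[\beta^2+1]=\bigoplus_a\mathcal P_a[-a]$ with $\mathcal P_a$ perverse. The two hard Lefschetz theorems make $\bigoplus_{a,c}H^c(|\beta|,\mathcal P_a)$ a representation of $SU(2)_L\times SU(2)_R$ with weights $(2m_L,2m_R)=(a,c)$. Its multiplicities, times $(-1)^{2j_L+2j_R}$, are the $N^\beta_{j_L,j_R}$ \cite{HST01,MT18}. For $\IP^2$ and $\IP^1\times\IP^1$ their agreement with stable pair invariants is proved in \cite{Zha26}; we do not use this. We do use two known results.
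\begin{itemize}
\item The ring $H^*(\cM_\beta,\mathbb Q)$ is generated by the K\"unneth components of the Chern character of the universal sheaf \cite{Bea95,Mar07}.
\item If $|\beta|$ contains an integral curve, all fibres of $\pi$ have dimension $g_\beta=1+\beta\cdot(\beta+K_S)/2$ \cite{Yua21}.
\end{itemize}

\begin{prop}\label{prop:dP}
Local del Pezzo surfaces satisfy {\rm(G)} and {\rm(S)}, with $\eta(\beta)=(-1)^{K_S\cdot\beta}$, $\sigma\le\sigma_0$ and $\kappa=\bb/(2\bv^2)$. For big and nef $\beta$,
\begin{equation}\label{eq:W}
W_\beta=\frac{g_\beta}{\bb}+\frac{\bb_-}{2}(\beta^2+1)=\frac{\bb}{2}\beta^2+O(\beta\cdot\bv).
\end{equation}
\end{prop}

\begin{proof}
The generators have even degree. Hence $2j_L+2j_R\equiv\beta^2+1\equiv K_S\cdot\beta+1\pmod2$, which gives (S).

To bound $\nu_\beta$ we count monomials, as in \cite{PSSZ24}. There are at most $e_S$ generators in each positive even degree. So for every $s>0$ the Betti numbers satisfy
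\[
b_{2k}(\cM_\beta)\le e^{ks}\prod_{n\ge1}(1-e^{-ns})^{-e_S}\le\exp\Big(ks+\frac{\pi^2e_S}{6s}\Big).
\]
Optimizing in $s$ gives $b_{2k}\le\exp(\pi\sqrt{2e_Sk/3})$. By Poincar\'e duality we only need $2k\le\beta^2+1$, so
\[
\nu_\beta\le(\beta^2+2)\exp\big(\pi\sqrt{e_S(\beta^2+1)/3}\big).
\]
The Hodge index inequality $\beta^2\le(\beta\cdot\bv)^2/\bv^2$ now gives $\sigma\le\sigma_0$.

Suppose $F\in\cM_\beta$ and $-K_S\cdot\beta\ge2$, which excludes finitely many classes. For a $(-1)$-curve $E$, the slope of $F$ lies strictly between those of $\mathcal O_E(-1)$ and $\mathcal O_E$. Hence $\mathrm{Hom}(\mathcal O_E,F)=0$ and $\mathrm{Ext}^2(\mathcal O_E,F)=\mathrm{Hom}(F,\mathcal O_E(-1))^*=0$. It follows that $E\cdot\beta=-\chi(\mathcal O_E,F)\ge0$, so $\beta$ is nef.

If $\beta^2=0$, then $\dim\cM_\beta=1$ and $W_\beta$ is bounded. If $\beta^2>0$, then $|\beta|$ contains a smooth irreducible curve and has dimension $\beta^2+1-g_\beta$. The weights satisfy $|a|\le g_\beta$ by the bound on the fibres, and $|c|\le\beta^2+1-g_\beta$. The top cohomology has $a+c=\beta^2+1$, so it attains both bounds. This proves \eqref{eq:W}. The Hodge index inequality gives $\kappa\le\bb/(2\bv^2)$, and multiples of ample classes close to the ray of $\bv$ give equality.
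\end{proof}

Thus $\lambda_*\ge2\pi/(\bb\sigma_0)$ and $\rho\ge\rho_0$, and $W_\beta/\beta\cdot\bv$ is unbounded. Theorem \ref{thm:main} will follow from Proposition \ref{prop:DT} and Theorems \ref{thm:three}, \ref{thm:stokes}, \ref{thm:accuracy} and \ref{thm:dich}.

\section{The nonperturbative free energy as three Borel sums}

From now on $\bv\in U$. Constants $C$ may change from line to line and may depend on $\bb$ and $\bt$, but never on $\beta$.

\subsection{Splitting the integrand}
Off the real axis $\cK_\beta(x)$ can grow like $e^{(W_\beta-h)|\Im x|}$, which is too fast to be summed over $\beta$. We separate this growth from the poles. Define
\begin{equation}\label{eq:a}
a_\beta(\omega)=-\sum_{m,n\ge0}p_\beta(\omega+h+m\bb+n/\bb)\qquad(\omega>0),
\end{equation}
and let $a_\beta(0)$ be one half of the same expression at $\omega=0$. Put
\[
T_\beta(x)=\sum_{\omega\ge0}a_\beta(\omega)e^{i\omega x},\qquad
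R_\beta(x)=\cK_\beta(x)-T_\beta(x)-T_\beta(-x),\qquad
\tilde\nu_\beta=\nu_\beta(1+\bb W_\beta)^2 .
\]

\begin{lem}\label{lem:split}
\begin{enumerate}
\item $T_\beta$ is a finite sum with frequencies in $[0,W_\beta-h]$, and $\sum_\omega|a_\beta(\omega)|\le\tilde\nu_\beta$.
\item $|R_\beta(x)|\le9\tilde\nu_\beta\,e^{h|\Im x|}/|\Delta(x)|$.
\item $R_\beta$ depends only on $\bb$ and $\Omega(\beta,y)$. It has the same principal parts as $\cK'_\beta(x)=\Omega(\beta,e^{i\bb_-x/2})/\Delta(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sum_\mu|p_\beta(\mu)|\le\nu_\beta$, and at most $(1+\bb W_\beta)^2$ pairs $(m,n)$ contribute to \eqref{eq:a}. This gives (i).

For $\Im x>0$ we have $1/\Delta(x)=-\sum_{m,n\ge0}e^{i(h+m\bb+n/\bb)x}$. Multiplying by $P_\beta$, we see that the terms of $\cK_\beta$ which do not decay as $\Im x\to+\infty$ are exactly those of $T_\beta(x)+T_\beta(-x)$. So $R_\beta\to0$ as $\Im x\to+\infty$, and also as $\Im x\to-\infty$ because $R_\beta$ is even. The product $\Delta R_\beta$ is therefore a finite sum of exponentials with frequencies in $(-h,h)$. The absolute values of its coefficients sum to at most $\nu_\beta+8\tilde\nu_\beta$. This gives (ii).

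At a zero of $\Delta$, the numbers $e^{i\bb_+x/2}$ and $e^{i\bb_-x/2}$ are equal or inverse to each other. So the numerators of $\cK_\beta$ and $\cK'_\beta$ agree there. At a double zero both numbers equal $1$ or both equal $-1$, and both numerators have vanishing derivative. Hence $\cK_\beta-\cK'_\beta$ is entire.

Let $R'_\beta$ be obtained from $\cK'_\beta$ by the same construction. Then $R_\beta-R'_\beta$ is entire. By (ii) it is bounded on $|\Im x|\ge1$ and on all vertical lines at a fixed small distance from the zeros of $\Delta$. By the maximum principle it is bounded. It tends to $0$ at $i\infty$, so it vanishes.
\end{proof}

We define the three series in \eqref{eq:split} by
\[
\Fd=\sum_\beta\widehat I[R_\beta](\lambda,z_\beta),\qquad
\mathcal F_\pm=\sum_\beta\widehat I[T_\beta](\pm\lambda,z_\beta).
\]
Their coefficients converge by Lemma \ref{lem:split} and \eqref{eq:summable}. For $\bb=1$ one has $R_\beta=\Omega(\beta,1)/\Delta$, so $\Fd$ is the contribution of the genus zero Gopakumar-Vafa invariants. For $\bb\ne1$ the obvious analogue $\cK'_\beta$ still has large frequencies, and it is essential to use $R_\beta$.

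\subsection{The Donaldson-Thomas part}
Write $R_\beta=\sum_{g\ge0}r_{\beta,g}x^{2g-2}$ and $R^\flat_\beta=R_\beta-r_{\beta,0}x^{-2}-r_{\beta,1}$. For a single class, the identification of Schwinger integrals with Laplace integrals used below goes back to \cite{PS10}. What allows us to sum over classes is the uniform estimate \eqref{eq:phibound}.

\begin{prop}\label{prop:DT}
\begin{enumerate}
\item The third derivative of $\cB\Fd$ is meromorphic on $\IC$ and equals
\begin{equation}\label{eq:mero}
\frac1\zeta\sum_\beta\Big(\sum_{n\in\IZ}R^\flat_\beta(\zeta/z_{\beta,n})\Big).
\end{equation}
\item For every $\theta$, the Borel sum $\cS_\theta\Fd$ converges absolutely and is holomorphic on $D_\theta=\{\lambda:\Re(e^{i\theta}/\lambda)>1/\lambda_*\}$.
\item For $0<\lambda<\lambda_*$, the series $\sum_\beta I[R_\beta](\lambda,z_\beta)$ converges absolutely to $\cS_0\Fd$.
\end{enumerate}
\end{prop}

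\begin{proof}
\emph{Step 1: one class.} The poles of $R^\flat_\beta$ are real, of modulus at least $2\pi/\bb$. By Lemma \ref{lem:split}(ii) and Cauchy's estimates on $|x|=\pi/\bb$, we have $|r_{\beta,0}|,|r_{\beta,1}|\le C\tilde\nu_\beta$, and $|R^\flat_\beta(x)|\le C\tilde\nu_\beta|x|^2$ inside this circle. Using $|\sin w|\ge\sinh|\Im w|$ outside it, we get
\begin{equation}\label{eq:Rflat}
|R^\flat_\beta(x)/x|\le C\tilde\nu_\beta\,(1+|\Im x|^{-2})\qquad(x\notin\IR).
\end{equation}
Let $\psi_\beta$ solve $\psi_\beta'''=R^\flat_\beta/x$ with $\psi_\beta=O(x^4)$ at $0$. It is holomorphic on the plane cut along the real half lines $|x|\ge2\pi/\bb$.

Integration gives $|\psi_\beta^{(k)}(x)|\le C\tilde\nu_\beta(1+|x|)^{3-k}$ for $|\Im x|\ge1$ and $k\le3$. For $0<y=|\Im x|<1$, apply Taylor's formula from the point $\Re x\pm i$. By \eqref{eq:Rflat} the remainder is at most $C\tilde\nu_\beta\int_y^1(s-y)^2(1+s^{-2})\,ds\le C\tilde\nu_\beta$. Hence $\psi_\beta$ has continuous boundary values on both sides of the cuts, and
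\begin{equation}\label{eq:psi}
|\psi_\beta(x)|\le C\tilde\nu_\beta|x|^4\qquad\text{for all }x .
\end{equation}
Put
\[
\varphi_\beta(\zeta,z)=\sum_{n\in\IZ}(z+2\pi in)^2\,\psi_\beta\Big(\frac{\zeta}{z+2\pi in}\Big).
\]
Since $\mathrm{Li}_{3-2g}(e^{-z})=(2g-3)!\sum_n(z+2\pi in)^{2-2g}$ for $g\ge2$, this is the Borel transform of $\widehat I[R^\flat_\beta]$.

\emph{Step 2: the sum over classes.} By \eqref{eq:psi}, $|\varphi_\beta|\le C\tilde\nu_\beta|\zeta|^4$ when $\Re z$ is bounded below by a positive constant, and $\varphi_\beta\to0$ as $\Re z\to\infty$. Fix $\zeta$ and let $L_\zeta=1+\bb|\zeta|/2\pi$. On $\Re z\ge L_\zeta$ all arguments of $\psi_\beta$ have modulus less than $2\pi/\bb$. So $\varphi_\beta$ is holomorphic and $2\pi i$-periodic in $z$ there. The Schwarz lemma in the variable $e^{-z}$ improves the bound by a factor $e^{L_\zeta-\Re z}$. Whether or not $\beta\cdot\bv\ge L_\zeta$, we conclude that
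\begin{equation}\label{eq:phibound}
|\varphi_\beta(\zeta,z_\beta)|\le C\tilde\nu_\beta\,|\zeta|^4\,e^{\sigma'(L_\zeta-\beta\cdot\bv)}\qquad(\sigma<\sigma'\le1).
\end{equation}
By \eqref{eq:summable}, the sum over $\beta$ converges locally uniformly and is $O(|\zeta|^4e^{\sigma'\bb|\zeta|/2\pi})$. On a given disc only finitely many pairs $(\beta,n)$ contribute singularities. This proves (i) and (ii). It also shows that on $D_\theta$ the Laplace integral may be computed class by class.

\emph{Step 3: the contour integral.} It remains to show that $I[R_\beta]=\cS_0\widehat I[R_\beta]$ at $z=z_\beta$ for $\lambda>0$. For the terms $r_{\beta,0}x^{-2}+r_{\beta,1}$ this follows by summing the residues at $u=1,2,\dots$.

For $R_\beta^\flat$ the integrand is regular at $u=0$. Since $0\le\Im z_\beta<2\pi$, we may open $\cC$ to the two rays $\arg u=\pm\pi/4$. Expand $1/(1-e^{-2\pi iu})$ geometrically on each ray and put $x=\lambda u$. We obtain
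\[
I[R^\flat_\beta]=\sum_{n\ge0}\int_0^{\infty e^{-i\pi/4}}e^{-z_{\beta,n}x/\lambda}\psi_\beta'''(x)\,dx
+\sum_{n<0}\int_0^{\infty e^{i\pi/4}}e^{-z_{\beta,n}x/\lambda}\psi_\beta'''(x)\,dx .
\]
The interchange is allowed because the $n$-th integrand has $L^1$ norm $O(n^{-2})$. Integrate by parts three times and rotate the $n$-th ray to $\arg x=-\arg z_{\beta,n}$. No cut is crossed, since $\Im z_{\beta,n}\ge0$ exactly when $n\ge0$. If $z_{\beta,0}$ is real, the cut is reached from below, as our convention requires. With $\zeta=z_{\beta,n}x$, the sum becomes $\lambda^{-3}\int_0^\infty e^{-\zeta/\lambda}\varphi_\beta(\zeta,z_\beta)\,d\zeta$.
\end{proof}

\subsection{The oscillating part}
For $\Im\lambda\ge0$ define
\begin{equation}\label{eq:G}
G(\lambda,\bt)=\sum_\beta\sum_{k\ge1}\frac{e^{-k\beta\cdot\bt}}{k}T_\beta(k\lambda)
=-\sum_\beta\sum_{\omega\ge0}a_\beta(\omega)\log\big(1-e^{-\beta\cdot\bt+i\omega\lambda}\big).
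\end{equation}
By \eqref{eq:summable}, this series and all its $\lambda$-derivatives converge uniformly on $\Im\lambda\ge0$, and locally uniformly in $\bv\in U$. So $G$ is holomorphic in $\bt$, holomorphic in $\Im\lambda>0$, and smooth up to the real axis. Its Taylor series at $\lambda=0$ is $\mathcal F_+$.

For $L>0$, let $\Gamma_L$ be the path which follows the segment $[0,L]$ and then the parabola $\xi+i(\xi^2-L^2)/2L$, $\xi\ge L$. On this parabola $|\zeta|-\Im\zeta=L$.

\begin{prop}\label{prop:G}
The function $\cB\mathcal F_+$ is holomorphic on $|\zeta|-\Im\zeta<2\rho$. For $0<L<2\rho$ it is $O(|\zeta|^2)$ on $|\zeta|-\Im\zeta\le L$. Moreover $G=\cS_{\pi/2}\mathcal F_+$ for $\Im\lambda>0$, and for $\lambda>0$
\begin{equation}\label{eq:parabola}
G(\lambda)=\frac1{\lambda^3}\int_{\Gamma_L}e^{-\zeta/\lambda}\cB\mathcal F_+\,d\zeta,\qquad
G(-\lambda)=\frac1{\lambda^3}\int_{\overline{\Gamma_L}}e^{-\zeta/\lambda}\cB\mathcal F_-\,d\zeta .
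\end{equation}
\end{prop}

\begin{proof}
For $c\ge0$, the Borel transform of $e^{ic\lambda}$ is the entire function
\[
E_c(\zeta)=\zeta^2\sum_{n\ge0}\frac{(ic\zeta)^n}{n!\,(n+2)!}.
\]
The Bessel function inequality $|J_2(w)|\le\frac12|w/2|^2e^{|\Im w|}$ gives
\begin{equation}\label{eq:bessel}
|E_c(\zeta)|\le\tfrac12|\zeta|^2\exp\sqrt{2c\,(|\zeta|-\Im\zeta)} .
\end{equation}
Since $L<2\rho$, we can choose $\kappa'>\kappa$ with $\sigma':=1-\sqrt{2\kappa'L}>\sigma$. For all but finitely many $(k,\beta)$ we have $kW_\beta\le\kappa'(k\beta\cdot\bv)^2$. On $|\zeta|-\Im\zeta\le L$ the series
\begin{equation}\label{eq:BG}
\cB\mathcal F_+(\zeta)=\sum_{\beta,k,\omega}\frac{a_\beta(\omega)}{k}e^{-k\beta\cdot\bt}E_{k\omega}(\zeta)
\end{equation}
is therefore dominated by $C|\zeta|^2\sum_{\beta,k}\tilde\nu_\beta e^{-\sigma'k\beta\cdot\bv}$, which is finite. This proves the first two claims, and allows termwise integration along $i\IR_+$ and along $\Gamma_L$.

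The Laplace transform of $E_c$ along any ray on which $\Re(\zeta/\lambda)>0$ is $\lambda^3e^{ic\lambda}$. For $\lambda>0$ we may move the ray $\IR_+$ to $\Gamma_L$. Indeed, on the vertical segment joining them at $\Re\zeta=\xi$ we have $|\zeta|-\Im\zeta\le\xi$, so the integrand is $O(\xi^4e^{\sqrt{2c\xi}-\xi/\lambda})$. The formula for $G(-\lambda)$ follows in the same way from $\cB\mathcal F_-(\zeta)=\cB\mathcal F_+(-\zeta)$.
\end{proof}

\begin{thm}\label{thm:three}
For $0<\lambda<\lambda_*$, the sum \eqref{eq:full} converges absolutely, and
\begin{equation}\label{eq:threeG}
\Ff=\cS_0\Fd+G(\lambda,\bt)+G(-\lambda,\bt).
\end{equation}
In particular $\Ff$ is $C^\infty$ in $\lambda$, and \eqref{eq:three} holds.
\end{thm}

\begin{proof}
The functions $T_\beta(\pm\lambda u)$ are entire and bounded in the half strip. Their contribution to \eqref{eq:full} therefore comes from the poles at $u=1,2,\dots$, and is the $\beta$ term of $G(\pm\lambda)$. Now apply Propositions \ref{prop:DT}(iii) and \ref{prop:G}.
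\end{proof}

\section{Comparison with \cite{AMP24} and \cite{Chu25}}

\subsection{Borel singularities and Stokes jumps}

\begin{thm}\label{thm:stokes}
On the lens $\Lambda=\{|\zeta|+|\Im\zeta|<2\rho\}$, the difference $\cB\Fp-\cB\Fd$ is holomorphic. The third derivative of $\cB\Fp$ is meromorphic on $\Lambda$, with poles only at the points $l\,\bb^{\pm1}A_{\beta,n}$, $l\in\IZ\setminus\{0\}$. Its principal part at such a point is the sum of the principal parts of the functions $\zeta^{-1}\cK'_\beta(\zeta/z_{\beta,n})$.

For $-\pi/2<\theta_1<\theta_2<\pi/2$ and $\lambda\in D_{\theta_1}\cap D_{\theta_2}$,
\begin{equation}\label{eq:jump}
\cS_{\theta_1}\Fd-\cS_{\theta_2}\Fd=-\sum_\beta\ \sum_{n:\ \theta_1\le\arg A_{\beta,n}<\theta_2}\ \sum_j
\Omega_{[j]}(\beta)\log\Phi^{[j]}_\bb\Big(-\frac{A_{\beta,n}}{2\pi\lambda}\Big).
\end{equation}
The inner sums are finite, and the sum over $\beta$ converges absolutely.
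\end{thm}

\begin{proof}
By Proposition \ref{prop:G}, both $\cB\mathcal F_\pm$ are holomorphic on $\Lambda$. The first part then follows from \eqref{eq:mero} and Lemma \ref{lem:split}(iii).

By \eqref{eq:phibound} and \eqref{eq:psi}, the jump may be computed class by class, and for each class term by term in $n$. In the right half plane, $\psi_\beta(\zeta/z_{\beta,n})$ is singular only on the ray through $z_{\beta,n}$. If this ray is not in the stated range, the two Laplace integrals agree. Otherwise their difference is an integral around the ray. Three integrations by parts turn it into
\[
\oint_\cC\frac{dx}{x}\,e^{-z_{\beta,n}x/\lambda}R^\flat_\beta(x).
\]
The function $R^\flat_\beta-\cK'_\beta$ is holomorphic and bounded inside $\cC$, so we may replace $R^\flat_\beta$ by $\cK'_\beta$. Now use \eqref{eq:qdilog}.
\end{proof}

After exponentiation, each pair $(\beta,n)$ contributes $\prod_j\Phi_\bb^{[j]}(-A_{\beta,n}/2\pi\lambda)^{-\Omega_{[j]}(\beta)}$. This is the Stokes automorphism of \cite{AMP24}. Formula \eqref{eq:jump} also holds when the Stokes rays are dense, and when $\bb^2$ is rational, so that the two families of poles collide.

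\subsection{Accuracy of the contour formula}

\begin{thm}\label{thm:accuracy}
The estimate \eqref{eq:accuracy} holds for every $0<L<2\rho$. In particular, $\Fp$ is the asymptotic expansion of $\Ff$ as $\lambda\to0^+$.
\end{thm}

\begin{proof}
By \eqref{eq:threeG} and \eqref{eq:parabola}, $\Ff$ is a sum of three Laplace integrals, along $\IR_+$, $\Gamma_L$ and $\overline{\Gamma_L}$. The three paths share the segment $[0,L]$, where the Borel transforms add up to $\cB\Fp$. Parametrize the rest of each path by $\xi=\Re\zeta\ge L$. By \eqref{eq:phibound} and Proposition \ref{prop:G}, each remaining integral is at most
\[
C\lambda^{-3}\int_L^\infty\xi^5e^{\bb\xi/2\pi}e^{-\xi/\lambda}\,d\xi=O(\lambda^{-2}e^{-L/\lambda}).
\]
The last claim follows from Watson's lemma.
\end{proof}

\subsection{When is the contour formula a Borel sum?}\label{sec:dich}
For local $\IP^2$, the function $G$ resembles a partial theta series $\sum_de^{-dt+i\lambda\bb d^2/2}$; see \cite{HLSS22} for the resurgence of related series. This suggests a natural boundary. The frequencies of $G$ are not lacunary, however, so gap theorems do not apply. We use the dependence on $\bt$ instead.

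\begin{thm}\label{thm:dich}
Assume {\rm(G)} and {\rm(S)}.
\begin{enumerate}
\item Suppose that $W_\beta/\beta\cdot\bv$ is bounded. Then for every $\bt\in U+i\IR^r$ the function $\Ff$ is analytic on $(0,\lambda_*)$, and $\Ff=\cS_0\Fp$ for all small $\lambda>0$.
\item Suppose that $W_\beta/\beta\cdot\bv$ is unbounded. Then for all $\bt\in U+i\IR^r$ outside a pluripolar set, the real axis is a natural boundary of $G(\cdot,\bt)$. For these $\bt$ there is no subinterval of $(0,\lambda_*)$ on which $\Ff$ is the continuous boundary value of a function holomorphic on one side. In particular $\Ff$ is nowhere analytic.
\item In case {\rm(ii)}, for every $\bt$ and every non-real $\lambda$, infinitely many terms of \eqref{eq:full} have unbounded residues at $u=1,2,\dots$.
\end{enumerate}
\end{thm}

Recall that a set is pluripolar if it is locally contained in the $-\infty$ locus of a plurisubharmonic function that is not identically $-\infty$. Countable unions of such sets are pluripolar \cite{Kli91}, and such a set meets each slice $\IR^r+i\bB$ in measure zero. We need a standard form of the two constants theorem.

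\begin{lem}\label{lem:two}
Let $\mathcal D\subset\IC^r$ be a domain, $E\subset\mathcal D$ a non-pluripolar set, and $Q\subset\mathcal D$ a compact set. There is $\tau>0$ such that $\sup_Q|f|\le(\sup_E|f|)^\tau$ for every holomorphic $f$ on $\mathcal D$ with $|f|\le1$.
\end{lem}

\begin{proof}
Otherwise take a counterexample $f_j$ for $\tau=1/j$, and set $u_j=\log|f_j|/|\log\sup_E|f_j||$. These functions are plurisubharmonic, with $u_j\le0$ on $\mathcal D$, $u_j\le-1$ on $E$, and $\sup_Qu_j\to0$. By compactness and Hartogs' lemma \cite[Section 3.2]{Hor94}, a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic $u\le0$ with $\sup_Qu=0$. So $u\equiv0$. The sum of a sufficiently sparse subsequence is then plurisubharmonic, locally integrable, and equal to $-\infty$ on $E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
(i) Let $W_\beta\le C_0\,\beta\cdot\bv$ and $0<\delta<1-\sigma$. Then \eqref{eq:G} converges for $\Im\lambda>-\delta/C_0$, so $\Ff$ is analytic by \eqref{eq:threeG}. For $c=k\omega$, the exponent in \eqref{eq:bessel} is at most $\delta k\beta\cdot\bv+C_0|\zeta|/\delta$. So \eqref{eq:BG} is entire, and $\cB\mathcal F_\pm$ can be integrated termwise along $\IR_+$ when $0<\lambda<\delta/C_0$. This gives $\cS_0\mathcal F_\pm=G(\pm\lambda)$.

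(ii) \emph{Step 1: positivity.} Up to a nonzero factor independent of $\lambda$, the function $e^G$ equals
\[
Z(\lambda,\bt)=\prod_\beta\prod_{\omega>0}\big(1-e^{-\beta\cdot\bt+i\omega\lambda}\big)^{-a_\beta(\omega)} .
\]
By (S) and \eqref{eq:a}, $\eta(\beta)a_\beta(\omega)$ is a non-negative integer. With $y=\eta(\beta)e^{-\beta\cdot\bt+i\omega\lambda}$, each factor is therefore $(1-y)^{-|a_\beta(\omega)|}$ or $(1+y)^{|a_\beta(\omega)|}$. Hence, for $\Im\lambda\ge0$, we have the absolutely convergent expansion
\begin{equation}\label{eq:Z}
Z=1+\sum_\beta\eta(\beta)e^{-\beta\cdot\bt}H_\beta(\lambda).
\end{equation}
Each $H_\beta$ is a finite sum of exponentials $e^{i\omega\lambda}$, $\omega>0$, with non-negative integer coefficients. If $W_\beta>h$, then $a_\beta(W_\beta-h)=-p_\beta(W_\beta)\ne0$, so the frequency $W_\beta-h$ occurs in $H_\beta$.

\emph{Step 2: propagation in $\bt$.} This step follows the classical method for separately analytic functions \cite{Sic69}. Suppose that $G(\cdot,\bt)$ continues across some real point for a non-pluripolar set of $\bt$. By a countable union argument, there are $\lambda_0\in\IR$, $\delta>0$ and a relatively compact non-pluripolar set $E$ with the following property. For $\bt\in E$, the function $Z(\cdot,\bt)$ continues to $|\lambda-\lambda_0|<2\delta$, with a bound independent of $\bt$.

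Fix $\bv\in U$ and let $Q=\bv+i[0,2\pi]^r$ in an integral basis. Choose a relatively compact domain $\mathcal D\subset U+i\IR^r$ containing $E$ and $Q$. The Chebyshev coefficients
\[
c_n(\bt)=\frac1\pi\int_0^\pi Z(\lambda_0+\delta\cos\phi,\bt)\cos n\phi\,d\phi
\]
are holomorphic and uniformly bounded on $\mathcal D$. By Cauchy's estimate in the variable $e^{i\phi}$, they are $O(2^{-n})$ on $E$. By Lemma \ref{lem:two} they are $O(2^{-\tau n})$ on $Q$.

The Chebyshev series therefore converges uniformly on $V\times Q$, for some disc $V$ centred at $\lambda_0$. Take its Fourier coefficients in $\bB$. They are holomorphic on $V$, and for real $\lambda$ they are given by \eqref{eq:Z}. Hence
\begin{equation}\label{eq:Hbound}
|H_\beta(\lambda)|\le Ce^{\beta\cdot\bv}\qquad(\lambda\in V).
\end{equation}
By \eqref{eq:Z}, the same bound holds at $\lambda=0$.

\emph{Step 3: a linear bound on the spins.} Suppose $W_\beta>h$, and let $w\ge W_\beta-h$ be the top frequency of $H_\beta$. Consider $f(x)=e^{iwx}H_\beta(-x)$ on the upper half plane. It has non-negative frequencies, non-negative integer coefficients and a nonzero constant term. So
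\[
|f|\le H_\beta(0)\le Ce^{\beta\cdot\bv},\qquad f(i)\ge1 .
\]
Fix a disc $V'\subset-V$ on which $\Im x\ge y_0>0$. By \eqref{eq:Hbound}, $|f|\le Ce^{\beta\cdot\bv-wy_0}$ on $V'$. Lemma \ref{lem:two}, with $E=V'$ and $Q=\{i\}$, gives
\[
1\le Ce^{\beta\cdot\bv}e^{-\tau'wy_0},
\]
with $\tau'>0$ independent of $\beta$. Thus $W_\beta=O(\beta\cdot\bv)$, contrary to the hypothesis. This proves the claim about $G$.

Finally, suppose that $\Ff$ is a boundary value from below on some interval. The function $G(-\lambda)$ is holomorphic below the axis, and $\cS_0\Fd$ is holomorphic on $D_0$. By \eqref{eq:threeG}, $G(\lambda)$ is then also a boundary value from below. By Morera's theorem it continues across the interval, a contradiction. For boundary values from above, exchange $G(\lambda)$ and $G(-\lambda)$.

(iii) The pole at $u=k$ contributes $e^{-k\beta\cdot\bt}\cK_\beta(k\lambda)/k$. As $k\to\infty$,
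\[
|\cK_\beta(k\lambda)|\sim|p_\beta(W_\beta)|\,e^{k(W_\beta-h)|\Im\lambda|}.
\]
So the contributions are unbounded whenever $(W_\beta-h)|\Im\lambda|>\beta\cdot\bv$.
\end{proof}

\subsection{The size of the lens}
For local del Pezzo surfaces the lens $\Lambda$ meets the imaginary axis in $|\zeta|<\rho=(1-\sigma)^2\bv^2/(2\bb)$. Since $\sigma\to0$ as $\bv$ is scaled up, the next result shows that the coefficient of $\bv^2$ cannot be improved.

\begin{prop}\label{prop:sharp}
Let $S$ be a del Pezzo surface, $\bv\in U$ and $\bB=\pi K_S$. Then $\cB\Fp$ has a singular point $iy$ with $\rho\le y\le\bv^2/(2\bb)$.
\end{prop}

\begin{proof}
For this $\bB$ all coefficients in \eqref{eq:Z} are non-negative. So $Y(\lambda)=Z(\lambda)Z(-\lambda)$ is the Fourier transform of an even positive measure, with mass at least $e^{-\beta\cdot\bv}$ at $W_\beta-h$ when $W_\beta>h$. Its moments $m_{2n}$ are finite because $Y$ is smooth, and the Taylor series of $Y$ satisfies
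\[
-\cB Y(iy)=\sum_{n\ge0}\frac{m_{2n}\,y^{2n+2}}{(2n)!\,(2n+2)!}.
\]
Let $\rho'$ be the radius of convergence. Given $0<\kappa'<\kappa$, choose an ample class $\beta_0$ with $\bb\beta_0^2/2>\kappa'(\beta_0\cdot\bv)^2$. Let $\beta$ be its smallest multiple with $\beta\cdot\bv\ge4n$. By \eqref{eq:W}, $m_{2n}\ge C^{-1}e^{-4n}(16\kappa'n^2)^{2n}$ for large $n$. Stirling's formula gives $\rho'\le1/(4\kappa')$, and so $\rho'\le\bv^2/(2\bb)$.

On power series without constant term, $\partial_\zeta^3\cB$ turns products into convolutions. Hence, if $\cB(\mathcal F_++\mathcal F_-)$ is holomorphic on a convex neighbourhood of $0$, so is $\cB Y$. In particular $\rho'\ge\rho$. By Pringsheim's theorem, $\cB Y$ is singular at $i\rho'$. So $\cB(\mathcal F_++\mathcal F_-)$ has a singular point on the segment $i[\rho,\rho']$. By \eqref{eq:mero}, $\cB\Fd$ is holomorphic near the imaginary axis and cannot cancel it.
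\end{proof}

\section{Conclusion and discussion}

For local del Pezzo surfaces at large radius, the contour formula \eqref{eq:full} defines a smooth function of the real coupling. Its exact relation to the genus expansion is \eqref{eq:three}, and it accounts for the D2-D0 sectors of \cite{AMP24} up to an action quadratic in the K\"ahler class. Under (G) and (S), it is the Borel sum of the genus expansion precisely when the spins grow at most linearly with the degree. This holds for the resolved conifold and fails for every local del Pezzo surface.

The number $\bv^2/2$ in Proposition \ref{prop:sharp} is the volume of $S$. So the singularity found there has the size expected for a D4-brane wrapping $S$ \cite{AMP24}. We have not determined its exact position or its Stokes constant, and we have not continued $\cB\Fp$ beyond the lens. It is natural to expect that $\Ff$ differs from the Borel sums of $\Fp$ by Stokes automorphisms of states with D4 charge, but we do not prove this.

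We also do not know whether the exceptional set in Theorem \ref{thm:dich}(ii) is empty for local del Pezzo surfaces. Finally, black hole entropy suggests that condition (G) fails for compact threefolds, so the convergence of \eqref{eq:full} in that case is not addressed by our arguments.

\end{document}
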